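\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bW}{\mathbf W}
\newcommand{\bP}{\mathbf P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\osc}{osc}

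\title{The Sharp Da Prato--Debussche Regime for Stochastic Quantization
Equations on Rough Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the range in which Wick renormalization solves the
$\Phi^{n+1}$ stochastic quantization equation on a compact metric measure
space. Suppose that the heat kernel is bounded by $Ct^{-d_s/2}$ for small
$t$, that $n\ge3$ is odd, and that $d_s<2n/(n-1)$. Then the renormalized
approximations converge for all times. The limit comes down from infinity
and converges exponentially fast to a unique invariant measure. No H\"older
exponent of the heat kernel is involved. Under two-sided sub-Gaussian bounds
the range is optimal: for $d_s\ge 2n/(n-1)$ the Da Prato--Debussche
remainder diverges on every time interval. Under the same bounds, the
invariant measure is absolutely continuous with respect to the free field
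exactly when $d_s<2+2/n$. For $\Phi^4$ we obtain global solutions for all
$d_s<3$, where Chen and Yang needed $d_s<8/3$ and a H\"older condition. The
main tool is a product estimate that holds for every Feller semigroup.
\end{abstract}

\tableofcontents

\section{Introduction}

For an integer $n\ge2$, we study the $\Phi^{n+1}$ equation
\begin{equation}\label{eq:formal}
 \partial_t\phi=-L\phi-\phi-\phi^n+\xi
\end{equation}
on a compact metric measure space. Here $-L$ generates a symmetric Markov
semigroup and $\xi$ is space-time white noise. For odd $n$, this is the
dynamics that stochastic quantization \cite{PW} attaches to the $\Phi^{n+1}$
field theory. Once the spectral dimension reaches $2$, the solution is a
distribution and $\phi^n$ has to be renormalized. The simplest prescription
replaces it by a Wick power. We find out exactly how far that prescription
goes (Corollary~\ref{cor:sharp}).

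On $\mathbb T^2$, Da Prato and Debussche \cite{DPD} solved the Wick
renormalized equation by subtracting the linear solution. Global bounds and
exponential mixing were proved in \cite{MW,TW}. On $\mathbb T^3$ the $\Phi^4$
equation needs a second counterterm, and was solved by regularity structures
\cite{Hai} and paracontrolled calculus \cite{GIP,CC}. For Euclidean models of
fractional dimension, a priori bounds are known in the whole subcritical
regime \cite{CMW,EW}. These works use Taylor expansions or Fourier analysis.
Bailleul and Bernicot \cite{BB16} developed a substitute based on heat
semigroups with Gaussian bounds.

Chen and Yang \cite{CY} took up the problem on spaces with sub-Gaussian heat
kernels, which include many fractals. Let $d_h$ and $d_w$ be the Hausdorff
and walk dimensions, and let $\Theta$ be the H\"older exponent of the heat
kernel. Their main result \cite[Theorem 1.4]{CY} gives local solutions when
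\begin{equation}\label{eq:CYlocal}
 n<\frac12\,\frac{d_h+d_w}{d_h-d_w}\qquad\text{and}\qquad
 n<\frac{2\Theta}{d_h-d_w}+1 .
\end{equation}
It gives global solutions and at least one invariant measure when, in
addition, $n$ is odd and
\begin{equation}\label{eq:CYglobal}
 n<\frac{d_w}{d_h-d_w}.
\end{equation}
To our knowledge this is the best result available on such spaces. The later
paper \cite{CSY} derives the $\Phi^4$ equation from a spin system on the
Sierpi\'nski gasket, where no renormalization is needed. We replace all
three inequalities by the single weaker condition $n<d_h/(d_h-d_w)$, and we
prove that this condition is necessary.

The exponent $\Theta$ enters \cite{CY} because products are estimated through
H\"older norms. We measure the oscillation of a function along the Markov
process instead, averaged over a partition of a time interval. Orthogonality
of martingale increments gives solutions of the heat equation every exponent
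below $1/2$ in this sense, whatever the geometry. Products are then Young
integrals along the process. The constants do not depend on the semigroup,
so global bounds follow by rescaling. One stochastic object beyond the Wick
powers is needed, and its divergence is what makes the threshold sharp.

Several ideas are borrowed. Section~\ref{sec:product} uses the dyadic
arguments behind the sewing lemma \cite{Gub} and L\^e's stochastic sewing
lemma \cite{Le}. For related Euclidean uses of Young integration with a
Markov process or its semigroup, see \cite{DZh,KP,BCLL}. The second-order
expansion is the familiar one for $\Phi^4_3$ \cite{Hai,CC}. Treating the
noise as a small perturbation where the solution is large follows
\cite{MoW,CG}. Absorbing a change of initial condition into the noise is in
the spirit of \cite{HM,TW}. Absolute continuity is proved by the time-shifted
Girsanov method (see \cite{MRS}), and singularity with the test functional of
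\cite{HKN}.

\subsection{Assumptions and Main Results}

Let $(M,d)$ be a compact metric space and $\mu$ a finite Borel measure with
full support. We write $\cC_M$ for the continuous functions and
$\norm\cdot_p$ for the norm of $L^p_M=L^p(M,\mu)$. Let $P_t=e^{-tL}$ be a
symmetric Markov semigroup on $L^2_M$. The following is assumed throughout.

\begin{assumption}\label{A:main}
The semigroup is strongly continuous on $\cC_M$, satisfies $P_t1=1$, and has
continuous kernels $p_t(x,y)$. For some $\kappa>0$,
\[
 p_t(x,y)\lesssim t^{-1-\kappa},\qquad 0<t\le1,\quad x,y\in M .
\]
\end{assumption}

The negative results need more.

\begin{assumption}\label{A:two}
There are $d_h>d_w\ge2$ such that $\kappa=(d_h-d_w)/d_w$ and
$\mu(B(x,r))\asymp r^{d_h}$ for $r\le1$. With
$\Phi(u)=\exp(-u^{d_w/(d_w-1)})$, for some $C_1,C_2>0$ and all $t\le1$,
\[
 t^{-d_h/d_w}\,\Phi\big(C_1d(x,y)t^{-1/d_w}\big)\lesssim p_t(x,y)\lesssim
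 t^{-d_h/d_w}\,\Phi\big(C_2d(x,y)t^{-1/d_w}\big).
\]
\end{assumption}

The standing assumption of \cite{CY} implies both of these when $d_h>d_w$,
and then the spectral dimension is $d_s=2d_h/d_w=2+2\kappa$. When $d_h=d_w$
it implies Assumption~\ref{A:main} for every $\kappa>0$.

\begin{definition}
For $\gamma\ge0$, let $\cC^{-\gamma}$ be the completion of $\cC_M$ under
$\norm f_{-\gamma}=\sup_{0<t\le1}t^\gamma\norm{P_tf}_\infty$.
\end{definition}

Thus $\cC^0=\cC_M$, and for $\gamma>0$ this is the Besov space
$\mathcal B_\infty^{-\gamma d_w}$ of \cite{CY}. Let
$Y(t)=\int_{-\infty}^te^{-(t-s)}P_{t-s}\,\xi(\mathrm ds)$ be the stationary
solution of the linear equation. Its law $\nu$ at a fixed time is the free
field. For $\eps\in(0,1]$ put
\[
 Y_\eps=P_\eps Y,\qquad C_\eps(x)=\E\,Y_\eps(t,x)^2,\qquad
 Y_\eps^{:k:}=H_k(Y_\eps,C_\eps),
\]
where $H_k(\cdot,C)$ is the Hermite polynomial with variance $C$.%
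\footnote{The formula for $C_\eps$ in \cite{CY} has the prefactor $2$ where
the variance has $1/2$; see \eqref{eq:G}. We use the variance.}
The mollified equation is
\begin{equation}\label{eq:moll}
 (\partial_t+L+1)\phi_\eps=-H_n(\phi_\eps,C_\eps)+P_\eps\xi,\qquad
 \phi_\eps(0)=\phi_0 .
\end{equation}
Equivalently, the remainder $v_\eps=\phi_\eps-Y_\eps$ solves
\begin{equation}\label{eq:v}
 (\partial_t+L)v_\eps=-v_\eps-\sum_{k=0}^n\binom nk Y_\eps^{:k:}v_\eps^{n-k}.
\end{equation}
All equations are understood in mild form.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and $(n-1)\kappa<1$. Fix $\gamma\in(\kappa/2,1/n)$ and
$\phi_0\in\cC^{-\gamma}$.
\begin{enumerate}
\item[(i)] There are a random $T>0$ and $\phi\in C([0,T];\cC^{-\gamma})$ such
that $v=\phi-Y$ is a continuous function on $(0,T]\times M$ and, as
$\eps\to0$,
\[
 \sup_{0<t\le T}\Big(\norm{\phi_\eps(t)-\phi(t)}_{-\gamma}
 +t^\gamma\norm{v_\eps(t)-v(t)}_\infty\Big)\longrightarrow0
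 \quad\text{in probability.}
\]
\item[(ii)] If $n$ is odd, then (i) holds for every deterministic $T$.
Moreover, there is a random variable $\Xi_T$ with moments of all orders such
that
\[
 \sup_{\phi_0\in\cC^{-\gamma}}\norm{v(t)}_\infty\le Ct^{-1/(n-1)}+\Xi_T,
 \qquad 0<t\le T .
\]
\item[(iii)] If $n$ is odd, then $\phi$ is a time-homogeneous Feller process
on $\cC^{-\gamma}$ with exactly one invariant probability measure $\pi$. For
some $C,\rho>0$, its transition probabilities satisfy
\[
 \sup_{\phi_0\in\cC^{-\gamma}}\norm{\bP_t(\phi_0,\cdot)-\pi}_{\rm TV}\le Ce^{-\rho t}.
\]
\end{enumerate}
\end{theorem}

The limit is characterized as the unique solution of a renormalized remainder
equation in Section~\ref{sec:solution}. It is unchanged if $\phi_\eps$ starts
from $P_\eps\phi_0$, so it extends the solution constructed in \cite{CY}. The
next result is a non-perturbative converse.

\begin{theorem}\label{thm:sharp}
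Suppose that Assumption~\ref{A:two} holds, $n\ge3$ and $(n-1)\kappa\ge1$. Let
$0\le t_0<t_1$ and $K>0$. Then, outside an event whose probability tends to
$0$ as $\eps\to0$, equation \eqref{eq:v} has no continuous solution on
$[t_0,t_1]\times M$ with $\sup|v_\eps|\le K$, whatever its value at time
$t_0$.
\end{theorem}

We say that \eqref{eq:formal} is in the \textbf{Da Prato--Debussche (DPD)
regime} if the remainders $v_\eps$ converge in probability, locally uniformly
on $(0,T]\times M$, for some random $T>0$. The two theorems identify this
regime.

\begin{corollary}\label{cor:sharp}
Under Assumption~\ref{A:two}, equation \eqref{eq:formal} with $n\ge3$ is in
the DPD regime if and only if
\[
 n<\frac{d_h}{d_h-d_w},\qquad\text{that is,}\qquad d_s<\frac{2n}{n-1}.
\]
For odd $n$, the solution is global and uniquely ergodic in this entire range.
\end{corollary}

Chen and Yang conjectured that their invariant measures are absolutely
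continuous with respect to $\nu$ \cite[Remark 1.9]{CY}. This is true, and
their condition \eqref{eq:CYglobal} is the exact threshold for it.

\begin{theorem}\label{thm:ac}
Let $n\ge3$ be odd and $(n-1)\kappa<1$. If $n\kappa<1$, then $\pi\ll\nu$. If
$n\kappa\ge1$ and Assumption~\ref{A:two} holds, then $\pi\perp\nu$.
\end{theorem}

\subsection{Interpretations and examples}

\textit{Comparison of the ranges.} For $\Phi^4$ the conditions are as follows.
\begin{center}
\begin{tabular}{lll}
 & \cite{CY} & This paper\\ \hline
Local solutions & $d_s<14/5$ and $d_h-d_w<\Theta$ & $d_s<3$ (optimal)\\
Global solutions & $d_s<8/3$ and $d_h-d_w<\Theta$ & $d_s<3$ (optimal)\\
Invariant measure & exists & unique, exponentially mixing
\end{tabular}
\end{center}

\textit{The role of the geometry.} The DPD regime depends on the space only
through $d_s$. The H\"older exponent restricts the product estimate of
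\cite{CY}, but it does not restrict the equation. Theorem~\ref{thm:main} uses
neither off-diagonal bounds nor locality of the Dirichlet form.

\begin{example}[Two gaskets]\rm
On the product of two Sierpi\'nski gaskets, $\kappa=2\ln3/\ln5-1\approx0.365$.
This is the example that \cite{CY} excludes even from the local theory. Since
$2\kappa<1<3\kappa$, the $\Phi^4$ equation is globally well posed there, and
its invariant measure is singular with respect to the free field.
\end{example}

\begin{example}[Carpets in $\R^3$]\rm
Generalized Sierpi\'nski carpets in $\R^3$, such as the Menger sponge, satisfy
sub-Gaussian bounds with $d_h<3$ and $d_w\ge2$ \cite{BB99}. Hence $d_s<3$,
and Theorem~\ref{thm:main} applies to $\Phi^4$ on all of them. Neither $d_w$
nor $\Theta$ has to be computed.
\end{example}

\textit{Future directions.}
\begin{enumerate}
\item For $1\le(n-1)\kappa<2$ the equation is still subcritical, and one
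expects a solution theory with further counterterms. We do not construct one.
\item Theorem~\ref{thm:sharp} rules out bounded remainders. It does not
describe the behavior of $\phi_\eps$ in spaces of distributions.
\item We do not identify $\pi$ as a limit of regularized Gibbs measures.
\end{enumerate}

\subsection{Paper Organization}

Section~\ref{sec:prelim} collects standard tools. The product and Schauder
estimates are in Section~\ref{sec:product}, and the stochastic estimates in
Section~\ref{sec:wick}. Section~\ref{sec:solution} proves parts (i) and (ii)
of Theorem~\ref{thm:main}. Section~\ref{sec:markov} proves part (iii) and
absolute continuity. The negative results are in Section~\ref{sec:sharp}.
Three routine lemmas are proved in the Appendix.

\section{Preliminaries}\label{sec:prelim}

From now on we write
\[
 m=n-1,\qquad a=\kappa/2 .
\]
Implicit constants may depend on a time horizon $T$, but never on $\eps$.
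Assumption~\ref{A:main} gives $p_t\lesssim1+t^{-1-\kappa}$ for all $t$, and
$\norm{P_t}_{L^p\to L^\infty}\lesssim t^{-(1+\kappa)/p}$ for $t\le T$.

Let $\cE(f)=\norm{L^{1/2}f}_2^2$ be the Dirichlet energy, and set
\[
 \omega_h(f)^2=\ip{f,(1-P_h)f}
 =\tfrac12\iint p_h(x,y)\big(f(x)-f(y)\big)^2\mu(\mathrm dx)\mu(\mathrm dy).
\]
This formula and the spectral theorem give
$h^{-1}\omega_h(f)^2\uparrow\cE(f)$ as $h\downarrow0$, and
\begin{equation}\label{eq:omega}
 \omega_h(fg)\le\norm f_\infty\omega_h(g)+\norm g_\infty\omega_h(f),\qquad
 \omega_h(P_\ell f)\le\big(1\wedge(h/\ell)^{1/2}\big)\norm f_2 .
\end{equation}
Let $D_\eps=\{2^{-i}:i\ge0,\ 2^{-i}>\eps/2\}$ and $h_0=\min D_\eps$. We have
$1=(1-P_{h_0})+\sum_{h\in D_\eps,\,h<1}P_h(1-P_h)+P_1$ and
$\norm{(1-P_h)f}_2\le\omega_h(f)$. Therefore
\begin{equation}\label{eq:pair}
 |\ip{W,f}|\le\norm W_2\,\omega_{h_0}(f)
 +\sum_{h\in D_\eps}\norm{P_hW}_2\,\omega_h(f)+\norm{P_1W}_2\norm f_2 .
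\end{equation}
For a continuous path $f:[s,t]\to\cC_M$ we will use the telescoping identity
\begin{equation}\label{eq:tele}
 f_t=P_{t-s}f_s+\sum_\ell P_\ell\big(f_{t-\ell}-P_\ell f_{t-2\ell}\big),
 \qquad \ell\in\{2^{-i}(t-s):i\ge1\}.
\end{equation}

We say that a random variable has \emph{order} $N$ if it lies in the sum of
the Wiener chaoses of $\xi$ of degree at most $N$. For such $F$, Nelson's
estimate gives $\E|F|^p\le C_{p,N}(\E F^2)^{p/2}$ for $p\ge2$. For this and
for Wick's formula see \cite{Jan}. The Carbery--Wright inequality \cite{CW}
is dimension free, and gives
\begin{equation}\label{eq:CW}
 \P\big(|F|\le\eta\,(\E F^2)^{1/2}\big)\le C_N\eta^{1/N},\qquad\eta>0,\ F\neq0 .
\end{equation}
Now let $F(z)$ have order $N$ and satisfy $\E F(z)^2\ge\Lambda^2>0$ for all
$z$ in a finite measure space $S$. Markov's inequality, applied to the
measure of $\{z:|F(z)|\le\eta\Lambda\}$, turns \eqref{eq:CW} into
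\begin{equation}\label{eq:CW2}
 \P\big(\norm F_{L^1(S)}\le\eta\Lambda|S|/2\big)\le2C_N\eta^{1/N}.
\end{equation}

Finally, let $g$ be a progressively measurable $L^2_M$-valued process,
supported in $[0,2]$, with $\int\norm{g_t}_2^2\dd t\le K$. By Girsanov's
theorem \cite[Chapter 10]{DZ}, $\xi+g$ is a white noise under the measure
with density $\exp(-\xi(g)-\frac12\int\norm{g_t}_2^2\dd t)$. By
Cauchy--Schwarz, every measurable $F$ with values in $[0,1]$ then satisfies
\begin{equation}\label{eq:girs}
 \E F(\xi+g)\le e^{K/2}\big(\E F(\xi)\big)^{1/2}.
\end{equation}

\section{Multiplication of distributions and Schauder estimates}\label{sec:product}

This section uses only that $(P_t)$ is a strongly continuous conservative
Markov semigroup on $\cC_M$. \emph{Its constants depend only on the exponents
$\beta$ and $\sigma$.}

Let $J$ be a compact interval. For $W\in C(J\times M)$ and $\beta\in[0,1)$, set
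\[
 \cR_{s,t}W=\int_s^tP_{t-r}W_r\dd r,\qquad
 [W]_{\beta,J}=\sup_{s<t\text{ in }J}\frac{\norm{\cR_{s,t}W}_\infty}{(t-s)^{1-\beta}} .
\]
Let $\cW^\beta_T$ be the completion of $C([0,T]\times M)$ under
$[\,\cdot\,]_\beta=[\,\cdot\,]_{\beta,[0,T]}$. The maps $\cR_{s,t}$ extend to
$\cW^\beta_T$ and satisfy
\begin{equation}\label{eq:add}
 \cR_{s,t}W=\cR_{r,t}W+P_{t-r}\cR_{s,r}W,\qquad s\le r\le t .
\end{equation}

Let $X$ be the Markov process with semigroup $(P_t)$, and let $\mathbf E_x$
denote expectation when $X_0=x$. Only finite-dimensional distributions are
used. Given $f\in C(J\times M)$, $[s,t]\subset J$ and a \emph{level} $k\ge0$,
write
\[
 h=2^{-k}(t-s),\qquad t_i=t-ih,\qquad F_i=f(t_i,X_{ih}),\qquad 0\le i\le2^k .
\]

\begin{definition}
For $\sigma\in(0,1/2)$, define
\[
 \osc_k(f;s,t)=\sup_{x\in M}\Big(2^{-k}\sum_{i<2^k}\mathbf E_x|F_{i+1}-F_i|^2\Big)^{1/2},
\]
\[
 \norm f_{\sigma,J}=\sup_{J\times M}|f|
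 +\sup_{[s,t]\subset J}\ \sup_{k\ge0}\,2^{k\sigma}\osc_k(f;s,t).
\]
\end{definition}

Minkowski's inequality shows that
$\norm{fg}_{\sigma,J}\le\norm f_{\sigma,J}\norm g_{\sigma,J}$.

\subsection{Multiplicative inequality}

\begin{theorem}\label{thm:product}
If $0\le\beta<\sigma<1/2$, then
$[fW]_{\beta,J}\le C\norm f_{\sigma,J}[W]_{\beta,J}$ for all
$f,W\in C(J\times M)$.
\end{theorem}

\begin{proof}
Fix $[s,t]\subset J$ and $x\in M$. At level $k$, put
$A_i=(\cR_{t_{i+1},t_i}W)(X_{ih})$ and
\[
 \Sigma_k=\sum_{i<2^k}\mathbf E_x[F_iA_i]
 =\sum_{i<2^k}\int_{t_{i+1}}^{t_i}P_{t-t_i}\big(f_{t_i}P_{t_i-r}W_r\big)(x)\dd r .
\]
The sets $\{W_r\}$ and $\{f_rW_r\}$ are compact in $\cC_M$, so strong
continuity gives $\Sigma_k\to\cR_{s,t}(fW)(x)$. Also
$|\Sigma_0|\le\sup|f|\,[W]_{\beta,J}(t-s)^{1-\beta}$.

Now use the notation of level $k+1$. By \eqref{eq:add} and the Markov
property, $\Sigma_k=\sum_{i<2^k}\mathbf E_x[F_{2i}(A_{2i}+A_{2i+1})]$. Hence
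\begin{align*}
 |\Sigma_{k+1}-\Sigma_k|
 &=\Big|\sum_{i<2^k}\mathbf E_x\big[(F_{2i+1}-F_{2i})A_{2i+1}\big]\Big|
 \le2^{k+1}\osc_{k+1}(f;s,t)\,[W]_{\beta,J}\,h^{1-\beta}\\
 &\le2^{-(k+1)(\sigma-\beta)}\norm f_{\sigma,J}[W]_{\beta,J}(t-s)^{1-\beta}.
\end{align*}
This is summable in $k$.
\end{proof}

\subsection{Schauder estimate}

\begin{prop}\label{prop:schauder}
Let $0<\sigma<1/2$ and $\sigma\le1-\beta$. Suppose that $f\in C(J\times M)$
satisfies $\norm{f_t-P_{t-s}f_s}_\infty\le\Lambda(t-s)^{1-\beta}$ for all
$s<t$ in $J$. Then
\[
 \norm f_{\sigma,J}\le C\Big(\sup_{J\times M}|f|+\Lambda|J|^{1-\beta}\Big).
\]
\end{prop}

\begin{proof}
Fix $[s,t]$ and $x$, and put $\Lambda'=\Lambda|J|^{1-\beta}$. At level $k$,
let $\mathbf E_i$ be conditional expectation given $X$ up to time $ih$. Write
$F_{i+1}-F_i=N_i-B_i$, where
\[
 N_i=F_{i+1}-\mathbf E_iF_{i+1},\qquad
 B_i=(f_{t_i}-P_hf_{t_{i+1}})(X_{ih}),\qquad |B_i|\le\Lambda'2^{-k\sigma}.
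\]
Let $q_k=(\sum_i\mathbf E_xN_i^2)^{1/2}$, so that $q_0\le\sup|f|$. In the
notation of level $k+1$, the $i$-th martingale increment of level $k$ is
\[
 F_{2i+2}-\mathbf E_{2i}F_{2i+2}
 =N_{2i}+N_{2i+1}-\big(B_{2i+1}-\mathbf E_{2i}B_{2i+1}\big).
\]
Since $N_{2i}$ and $N_{2i+1}$ are orthogonal, Minkowski's inequality gives
$q_{k+1}\le q_k+\Lambda'2^{k(1/2-\sigma)}$. Thus
$q_k\le\sup|f|+C\Lambda'2^{k(1/2-\sigma)}$. It remains to note that
\[
 \Big(2^{-k}\sum_i\mathbf E_x|F_{i+1}-F_i|^2\Big)^{1/2}
 \le2^{-k/2}q_k+\Lambda'2^{-k\sigma}.\qedhere
\]
\end{proof}

\section{The Edwards--Wilkinson Equation and its Wick powers}\label{sec:wick}

The operator $P_{\eps/2}$ is Hilbert--Schmidt and maps $L^2_M$ boundedly to
$\cC_M$, so $Y_\eps$ has a jointly continuous version. The covariance of
$Y_\eps(t,x)$ and $Y_{\eps'}(t+r,y)$ is
\begin{equation}\label{eq:G}
 G_r^{\eps,\eps'}(x,y)=\frac12\int_{|r|}^\infty e^{-s}p_{s+\eps+\eps'}(x,y)\dd s .
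\end{equation}
We abbreviate $G_r=G_r^{\eps,\eps}$. This kernel is nonnegative and decreasing
in $|r|$. For bounded times it satisfies
\begin{equation}\label{eq:Gbasic}
 G_r(x,y)\lesssim(|r|+\eps)^{-\kappa},\qquad
 (P_s\otimes P_{s'})G_r=e^{s+s'}G_{|r|+s+s'} .
\end{equation}
Besides the Wick powers, we need
\[
 Z_\eps(t)=\cR_{0,t}Y_\eps^{:n:},\qquad \Pi_\eps=Y_\eps^{:m:}Z_\eps .
\]

\begin{theorem}\label{thm:wick}
Let $m\kappa<1$, $a<b<1/(2m)$, $T>0$ and $p\ge1$. Then $Y_\eps^{:k:}$ for
$1\le k\le n$, and $\Pi_\eps$, are bounded and converge as $\eps\to0$ in
$L^p(\Omega;\cW_T^{kb})$ and $L^p(\Omega;\cW_T^{mb})$ respectively.
\end{theorem}

The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:Y}
If $\gamma>a$, then $Y_\eps$ converges almost surely in
$C([0,T];\cC^{-\gamma})$. Its limit is a version of $Y$.
\end{lemma}

\begin{lemma}\label{lem:kolm}
Let $W$ be a continuous random field on $[0,T]\times M$ such that every
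$\cR_{s,t}W(x)$ has order $N$. Then, for $\beta\in[0,1)$ and $p\ge2$,
\[
 \E[W]_\beta^p\lesssim\sum_{[s,t]}(t-s)^{p(\beta-1)-1-\kappa}
 \int_M\big(\E|\cR_{s,t}W(x)|^2\big)^{p/2}\mu(\mathrm dx),
\]
where the sum is over the dyadic subintervals of $[0,T]$. In particular, if
$\E|\cR_{s,t}W(x)|^2\le\Lambda^2(t-s)^{2-2\beta'}$ with $\beta'<\beta$, then
the series is $O(\Lambda^p)$ for large $p$.
\end{lemma}

The following covariance bound holds for every $\kappa$. It is used for both
the positive and the negative results. Set
\begin{equation}\label{eq:c}
 c_\eps=\int_0^1(r+\eps)^{-m\kappa}\dd r,\qquad
 \zeta_\eps^2=\sup_{[0,T]\times M}\E Z_\eps^2 .
\end{equation}

\begin{lemma}\label{lem:Pi}
For $t,t'\le T$ and $y,y'\in M$,
\[
 0\le\E\big[\Pi_\eps(t,y)\Pi_\eps(t',y')\big]\lesssim
 \zeta_\eps^2\,G_{t-t'}(y,y')^m+c_\eps^2\,G_{t-t'}(y,y').
\]
\end{lemma}

\begin{proof}
Label the points $1=(t,y)$, $2=(s,z)$, $3=(t',y')$, $4=(s',z')$. Let $G_{ij}$
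be the covariance of $Y_\eps$ between points $i$ and $j$. The expectation is
the integral of $\E[Y_\eps^{:m:}(1)Y_\eps^{:n:}(2)Y_\eps^{:m:}(3)Y_\eps^{:n:}(4)]$
against $p_{t-s}(y,z)p_{t'-s'}(y',z')$, over $s\in[0,t]$, $s'\in[0,t']$ and
$z,z'\in M$.

Wick's formula writes the integrand as a positive combination of monomials
$\prod_{i<j}G_{ij}^{e_{ij}}$ whose degrees at the four points are $m,n,m,n$.
These degrees force $e_{12}=e_{34}$, $e_{14}=e_{23}$, $e_{24}=e_{13}+1$ and
$e_{12}+e_{13}+e_{14}=m$. Each monomial is therefore at most
\[
 G_{13}^mG_{24}^n+(G_{12}G_{34})^mG_{24}+(G_{14}G_{23})^mG_{24}.
\]
The first term integrates to
$G_{13}^m\,\E[Z_\eps(1)Z_\eps(3)]/n!\le\zeta_\eps^2G_{13}^m$. In the other two
terms, bound the $m$-th powers by the first estimate in \eqref{eq:Gbasic},
which involves only the times. The integral of $G_{24}$ over $z,z'$ is then
at most
\[
 e^{2T}G_{|s-s'|+(t-s)+(t'-s')}(y,y')\le e^{2T}G_{t-t'}(y,y').
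\]
Each of the two remaining time integrals is $O(c_\eps)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wick}]
Let $h=t-s$ and $1\le k\le n$. Wick's formula gives
\begin{equation}\label{eq:var}
 \E|\cR_{s,t}Y_\eps^{:k:}(x)|^2
 =k!\int_0^h\!\!\int_0^h\big[(P_r\otimes P_{r'})G_{r-r'}^k\big](x,x)\dd r\dd r' .
\end{equation}
Apply the first part of \eqref{eq:Gbasic} to $k-1$ of the factors, and the
second part to the last factor. This bounds \eqref{eq:var} by a multiple of
\[
 \int_0^h\!\!\int_0^h|r-r'|^{-(k-1)\kappa}(r+r')^{-\kappa}\dd r\dd r'
 \lesssim h^{2-2ka},
\]
because $(k-1)\kappa<1$ and $k\kappa<2$. In particular
$\zeta_\eps\lesssim1$. Also $c_\eps\lesssim1$, so Lemma~\ref{lem:Pi} gives
\[
 \E|\cR_{s,t}\Pi_\eps(x)|^2\lesssim
 \int_0^h\!\!\int_0^h|r-r'|^{-m\kappa}\dd r\dd r'\lesssim h^{2-2ma}.
\]
Lemma~\ref{lem:kolm} now yields the uniform bounds.

For convergence, let $W_\eps$ be any of these fields. By Wick's formula,
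$\E[\cR_{s,t}W_\eps(x)\,\cR_{s,t}W_{\eps'}(x)]$ is a sum of integrals of
products of $G^{\eps,\eps}$, $G^{\eps,\eps'}$ and $G^{\eps',\eps'}$ against
nonnegative kernels. Each of these covariances is at most $e^2G^{0,0}$, and
converges to $G^{0,0}$ at distinct times. The integrals formed with $G^{0,0}$
are finite, by Fatou's lemma and the bounds above. Dominated convergence
shows that the expectation has a limit as $\eps,\eps'\to0$. So
$\cR_{s,t}W_\eps(x)$ is Cauchy in $L^2(\Omega)$. Apply Lemma~\ref{lem:kolm} to
$W_\eps-W_{\eps'}$ and use dominated convergence in the series.
\end{proof}

\section{Solution theory for the remainder equation}\label{sec:solution}

In this section and the next we assume $m\kappa<1$. Fix $b\in(a,1/(2m))$ and
$\sigma\in(mb,1/2)$, and note that $nb<1$. By \eqref{eq:v}, the function
$u=v_\eps+Z_\eps$ solves
\[
 (\partial_t+L)u=Z_\eps-u-\sum_{k=0}^m\binom nkY_\eps^{:k:}(u-Z_\eps)^{n-k}.
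\]
Expanding in powers of $u$ gives an equation of the form
\begin{equation}\label{eq:u}
 (\partial_t+L)u=-u^n+\sum_{j=0}^mW_ju^j,
\end{equation}
with continuous coefficients $\bW_\eps=(W_0,\dots,W_m)$. Set
\[
 \beta_j=b\min(n-j,m),\qquad |\bW|=\max_{0\le j\le m}[W_j]_{\beta_j}.
\]

\begin{lemma}\label{lem:coeff}
For all $T>0$ and $p\ge1$, the coefficients $\bW_\eps$ are bounded and
converge in $L^p(\Omega;\prod_j\cW_T^{\beta_j})$. The same holds for $Z_\eps$
in $L^p(\Omega;C([0,T]\times M))$, and its limit $Z$ satisfies
$Z_t-P_{t-s}Z_s=\cR_{s,t}Y^{:n:}$.
\end{lemma}

\begin{proof}
Since $2mb<1$, we can choose $\sigma'$ with
$(n-2)b<\sigma'<\min(1/2,1-nb)$. By Proposition~\ref{prop:schauder}, the
linear map $W\mapsto\cR_{0,\cdot}W$ is bounded from $[\,\cdot\,]_{nb}$ to
$\norm\cdot_{\sigma',[0,T]}$. So $Z_\eps$ converges in the latter norm, by
Theorem~\ref{thm:wick}.

Apart from $Z_\eps$ and a constant, $W_j$ is a linear combination of the
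products $Z_\eps^iY_\eps^{:k:}$ with $i+j+k=n$ and $k\le m$. For these we have
$kb\le\beta_j$. If $k\le n-2$, then $kb<\sigma'$, and the product converges in
$\cW_T^{kb}$ by Theorem~\ref{thm:product} and multilinearity. If $k=m$, the
product is $Y_\eps^{:m:}$ or $\Pi_\eps$, and Theorem~\ref{thm:wick} applies.
\end{proof}

\subsection{Local well-posedness}

We now solve \eqref{eq:u} for arbitrary $\bW\in\prod_j\cW_T^{\beta_j}$. Put
$W_n=-1$ and $\beta_n=0$. For $\gamma\in[0,1/n)$, let $\cX_T^\gamma$ be the
Banach space of continuous functions on $(0,T]\times M$ such that
\[
 \norm u_{\cX_T^\gamma}=\sup_{0<t\le T}t^\gamma\norm u_{\sigma,[t/2,t]}<\infty .
\]
Let $u_1,\dots,u_j\in\cX_T^\gamma$ have norm at most $1$, and let $W$ be
continuous with $[W]_{\beta_j}\le1$. Theorem~\ref{thm:product} gives
$[u_1\cdots u_jW]_{\beta_j,[t/2,t]}\le Ct^{-j\gamma}$. We have
\[
 1-\beta_j-j\gamma\ge\delta:=1-n\max(b,\gamma)>0 .
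\]
Sum over the intervals $[2^{-i-1}t,2^{-i}t]$ using \eqref{eq:add}, and then
apply Proposition~\ref{prop:schauder} on $[t/2,t]$. This gives
\begin{equation}\label{eq:multi}
 \norm{\cR_{0,\cdot}(u_1\cdots u_jW)}_{\sigma,[t/2,t]}
 \le Ct^{1-\beta_j-j\gamma},
\end{equation}
which is at most $Ct^\delta$ for $t\le1$. Hence this multilinear expression
extends continuously to $W\in\cW_T^{\beta_j}$. A \emph{solution} of
\eqref{eq:u} with initial value $u_0\in\cC^{-\gamma}$ is a function
$u\in\cX_T^\gamma$ such that
\begin{equation}\label{eq:mild}
 u_t=P_tu_0+\sum_{j=0}^n\cR_{0,t}(u^jW_j).
\end{equation}
For continuous $\bW$ this is the usual mild formulation. By
Theorem~\ref{thm:product}, for each $t_0>0$ a solution satisfies
\begin{equation}\label{eq:ureg}
 \norm{u_t-P_{t-s}u_s}_\infty\lesssim(t-s)^{1-mb},\qquad t_0\le s<t\le T,
\end{equation}
with a constant depending on $t_0$, $u$ and $\bW$. By \eqref{eq:add},
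solutions can be restarted at positive times, with $\gamma=0$. They can also
be concatenated, since Proposition~\ref{prop:schauder} shows that the result
lies in $\cX^\gamma_T$.

\begin{prop}\label{prop:local}
For each $R\ge1$ there is $T_R\in(0,1]$ with the following property. If
$\norm{u_0}_{-\gamma}\le R$, $|\bW|\le R$ and $T\le T_R$, then \eqref{eq:u}
has a unique solution on $[0,T]$, and $\norm u_{\cX^\gamma_T}\le CR$. On this
set of data, $(u_0,\bW)\mapsto u$ is Lipschitz into
$\cX_T^\gamma\cap C([0,T];\cC^{-\gamma})$. Neither $T_R$ nor the constants
depend on the semigroup.
\end{prop}

\begin{proof}
Proposition~\ref{prop:schauder} with $\Lambda=0$ gives
$\norm{P_\cdot u_0}_{\cX_T^\gamma}\le C\norm{u_0}_{-\gamma}$. By
\eqref{eq:multi}, the sum in \eqref{eq:mild} has norm and Lipschitz constant
at most $C_RT^\delta$ on the ball of radius $2CR$. For small $T$ the
right-hand side of \eqref{eq:mild} is therefore a contraction of this ball,
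and it is Lipschitz in the data. The same estimate on a larger ball shows
that two solutions agree for a short time. Restarting gives uniqueness.
Finally, \eqref{eq:multi} shows that $u_t-P_tu_0$ lies in $C([0,T];\cC_M)$
and is Lipschitz in the data. The path $P_tu_0$ is continuous in
$\cC^{-\gamma}$ by density of $\cC_M$.
\end{proof}

\subsection{Global Solution and Coming Down from Infinity}

\begin{prop}\label{prop:global}
Let $n$ be odd and $T>0$. For all $u_0\in\cC^{-\gamma}$ and
$\bW\in\prod_j\cW_T^{\beta_j}$, equation \eqref{eq:u} has a unique solution
on $[0,T]$, and
\begin{equation}\label{eq:cdi}
 \norm{u_t}_\infty\le C\big(t^{-1/m}+1+|\bW|^2\big).
\end{equation}
The solution map is Lipschitz on bounded sets of data, for the norm
$\sup_{t\le T}(\norm{u_t}_{-\gamma}+t^\gamma\norm{u_t}_\infty)$.
\end{prop}

\begin{proof}
Let $\tau$ be the existence time of Proposition~\ref{prop:local} for $R=1$ and
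$\gamma=0$. Suppose $\norm{u_0}_\infty\le1$. If $\bW=0$, comparison with the
solutions of $\dot y=-y^n$, $y(0)=\pm1$, gives
$\norm{u_\tau}_\infty\le(1+m\tau)^{-1/m}<1$. By Lipschitz dependence on $\bW$
there are $\eta,\theta\in(0,1)$, \emph{independent of the semigroup}, such
that
\begin{equation}\label{eq:step}
 \norm{u_0}_\infty\le1,\quad|\bW|\le\eta\qquad\Longrightarrow\qquad
 \sup_{t\le\tau}\norm{u_t}_\infty\le C,\quad\norm{u_\tau}_\infty\le\theta .
\end{equation}

Now let $t_0>0$ and $R\ge\max(1,\norm{u_{t_0}}_\infty)$. The function
$\tilde u_t=R^{-1}u_{t_0+R^{-m}t}$ solves \eqref{eq:u} for the semigroup
$(P_{R^{-m}t})$, with coefficients
$\tilde W_j(t)=R^{j-n}W_j(t_0+R^{-m}t)$. Since $m\beta_j<(n-j)/2$, their norms
with respect to that semigroup satisfy
\[
 [\tilde W_j]_{\beta_j}\le R^{j-n+m\beta_j}[W_j]_{\beta_j}\le R^{-1/2}|\bW| .
\]
So \eqref{eq:step} applies if $R\ge R_*:=\max(1,|\bW|/\eta)^2$. The solution
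then extends to time $t_0+\tau R^{-m}$, stays below $CR$, and is at most
$\theta R$ at the end. If $T$ is reached earlier, we stop there.

Repeat this step with $R_i=\max(\theta^iR,R_*)$ and
$t_{i+1}=t_i+\tau R_i^{-m}$. The times $t_i$ reach $T$ after finitely many
steps, so the solution is global. Let $t\in[t_i,t_{i+1}]$. Then
$\norm{u_t}_\infty\le CR_i$, and either $R_i=R_*$ or
$t-t_0\le\tau\sum_{l\le i}R_l^{-m}\le CR_i^{-m}$. Hence
$\norm{u_t}_\infty\le C((t-t_0)^{-1/m}+R_*)$. Letting $t_0\downarrow0$ proves
\eqref{eq:cdi}.

For data in a bounded set, \eqref{eq:cdi} lets us cover $[0,T]$ by a bounded
number of intervals on which Proposition~\ref{prop:local} applies. This gives
the Lipschitz estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
We have $\phi_\eps=Y_\eps-Z_\eps+u_\eps$, where $u_\eps$ solves \eqref{eq:u}
with data $(\phi_0-Y_\eps(0),\bW_\eps)$. By Lemmas~\ref{lem:Y} and
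\ref{lem:coeff}, these data converge in probability to
$(\phi_0-Y(0),\bW)$. Let $u$ be the solution for the limiting data, and set
\[
 \phi=Y-Z+u .
\]
Part (i) follows from Proposition~\ref{prop:local}, with $R$ equal to one plus
the sum of the norms of the limiting data. Part (ii) follows from
Proposition~\ref{prop:global}, with $\Xi_T=C(1+|\bW|^2)+\sup|Z|$.
\end{proof}

\section{The solution as a Markov process and its invariant measure}\label{sec:markov}

Throughout this section $n$ is odd and $\gamma\in(a,1/n)$.

\begin{lemma}\label{lem:markov}
The solutions $\phi(\cdot\,;\phi_0)$ form a time-homogeneous Feller process on
$\cC^{-\gamma}$.
\end{lemma}

\begin{proof}
Since $n\gamma<1$, the usual contraction argument shows that \eqref{eq:moll}
has at most one mild solution with $t^\gamma\norm{\phi_\eps(t)}_\infty$
locally bounded. So $\phi_\eps(t)$ depends only on $\phi_0$ and on $\xi$
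restricted to $[0,t]$. With $\xi^{(s)}$ the noise shifted by $s$, uniqueness
also gives
\[
 \phi_\eps(s+t;\phi_0,\xi)=\phi_\eps\big(t;\phi_\eps(s;\phi_0,\xi),\xi^{(s)}\big).
\]
By Proposition~\ref{prop:global}, the convergence $\phi_\eps\to\phi$ in
probability is uniform for $\phi_0$ in bounded sets, and $\phi$ is continuous
in $\phi_0$. Both properties of $\phi_\eps$ therefore pass to the limit. The
Markov property follows from the independence of the noise on disjoint time
intervals, and the Feller property from continuity in $\phi_0$.
\end{proof}

\begin{prop}\label{prop:doeblin}
There is $C_0\ge1$ such that, for all $f,f'\in\cC^{-\gamma}$ and all Borel
sets $B$,
\[
 \bP_2(f',B)\le\tfrac14+C_0\,\bP_2(f,B)^{1/2}.
\]
\end{prop}

\begin{proof}
Work on $[0,2]$ with $\eps>0$ fixed. Choose $R$, independent of $\eps$, such
that $E=\{|\bW_\eps|\le R\}$ has probability at least $3/4$. Let $u,u'$ be
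the solutions of \eqref{eq:u} that correspond to $\phi_\eps(\cdot\,;f)$ and
$\phi_\eps(\cdot\,;f')$. For $\theta\in[0,1]$, let $u^\theta$ solve
\eqref{eq:u} on $[1,2]$ with $u^\theta(1)=(1-\theta)u(1)+\theta u'(1)$. The
coefficients are continuous, so $\theta\mapsto u^\theta$ is a $C^1$ map into
$C([1,2]\times M)$.

Choose a $C^1$ function $\vartheta:[0,2]\to[0,1]$ with $\vartheta=0$ on
$[0,1]$ and $\vartheta(2)=1$. For $t\in[1,2]$ define
\[
 \tilde u(t)=u^{\vartheta(t)}(t),\qquad
 g(t)=\vartheta'(t)\,\partial_\theta u^\theta(t)\big|_{\theta=\vartheta(t)},
\]
and put $\tilde u=u$ and $g=0$ on $[0,1]$. The map
$(r,\theta)\mapsto P_{t-r}u^\theta(r)$ is $C^1$ for $1\le r\le t$. By the
chain rule, $\tilde u$ solves \eqref{eq:u} with $W_0$ replaced by $W_0+g$.
Moreover $\tilde u(2)=u'(2)$.

On $E$, estimate \eqref{eq:cdi} bounds $u(1)$ and $u'(1)$ independently of
$f$, $f'$ and $\eps$. The Lipschitz estimate of Proposition~\ref{prop:global},
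with $\gamma=0$, then gives $\sup|g|\le K$ on $E$, where $K$ depends only on
$R$. Set $\bar g(t)=g(t)/\max(1,\norm{g(t)}_\infty/K)$. This process is
continuous, adapted and bounded by $K$, and it equals $g$ on $E$.

Let $\bar\phi$ solve \eqref{eq:moll} from $f$ with noise $\xi+\bar g$. Then
$\bar\phi-Y_\eps+Z_\eps$ solves \eqref{eq:u} with $W_0$ replaced by
$W_0+P_\eps\bar g$. Furthermore,
\[
 [P_\eps\bar g-\bar g]_{\beta_0}\le
 K\sup_{h\le2}h^{\beta_0-1}\int_0^h\norm{P_{r+\eps}-P_r}_{\cC_M\to\cC_M}\dd r .
\]
The right-hand side tends to $0$ with $\eps$. Indeed $\beta_0>0$, the
integrand is at most $2$, and it tends to $0$ for each $r>0$ because $P_r$ is
compact on $\cC_M$. By the Lipschitz estimate on $[1,2]$, we obtain
$\norm{\bar\phi(2)-\phi_\eps(2;f')}_\infty\le o(1)$ on $E$, with a
deterministic error.

For Lipschitz $F:\cC^{-\gamma}\to[0,1]$, inequality \eqref{eq:girs} now gives
\[
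 \E F(\phi_\eps(2;f'))\le\tfrac14+o(1)
 +e^{K^2\mu(M)/2}\big(\E F(\phi_\eps(2;f))\big)^{1/2}.
\]
Let $\eps\to0$. Then approximate $\mathbf 1_B$ by such $F$ in
$L^1(\bP_2(f,\cdot)+\bP_2(f',\cdot))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Put $\eta=(4C_0)^{-2}$. If $\bP_2(f,B)\le\eta$, then $\bP_2(f',B)\le1/2$ by
Proposition~\ref{prop:doeblin}. So in all cases
$\bP_2(f',B)-\bP_2(f,B)\le1-\eta$. It follows that $\bP_2$ contracts the total
variation distance between probability measures by the factor $1-\eta$. It
has a unique fixed point $\pi$. Since $\pi\bP_t$ is also a fixed point, $\pi$
is invariant. Finally,
$\sup_B|\bP_t(f,B)-\pi(B)|\le(1-\eta)^{\lfloor t/2\rfloor}$ for every $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ac} when $n\kappa<1$]
The process $\phi$ does not depend on $b$, so we may take $nb<1/2$. Fix
$\phi_0$ and write $S_t=e^{-t}P_t$. By \eqref{eq:ureg} and
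Lemma~\ref{lem:coeff}, the remainder $v=u-Z$ satisfies
\[
 \norm{v_t-S_{t-s}v_s}_\infty\le\Xi\,(t-s)^{1-nb},\qquad \tfrac12\le s<t\le1,
\]
with $\Xi<\infty$ almost surely. For $k\ge1$ let $t_k=1-2^{-k}$. Put
$w_1=v_{t_1}$, and $w_k=v_{t_k}-S_{t_k-t_{k-1}}v_{t_{k-1}}$ for $k\ge2$.
Define $g_s=2^{k+1}S_{s-t_k}w_k$ for $s\in[t_k,t_{k+1})$, and $g=0$ elsewhere.
Then $g$ is adapted, and
\[
 \int S_{1-s}\,g_s\dd s=\sum_kS_{1-t_k}w_k=v_1,\qquad
 \int\norm{g_s}_2^2\dd s\lesssim\norm{w_1}_2^2+\Xi^2\sum_k2^{k(2nb-1)}<\infty .
\]
So $\phi(1)$ is the value of $Y(1)$ for the noise $\xi+g$. Let $\nu(B)=0$.
Stop $g$ when $\int\norm{g_s}_2^2\dd s$ reaches $K$, and apply
\eqref{eq:girs}. This gives
$\P(\phi(1)\in B,\ \int\norm{g_s}_2^2\dd s<K)=0$ for every $K$. Hence
$\bP_1(\phi_0,B)=0$ for every $\phi_0$, and $\pi(B)=0$.
\end{proof}

\section{Sharpness of the thresholds}\label{sec:sharp}

Assumption~\ref{A:two} is in force in this section. For $\lambda\ge1$, let
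$U_\lambda=\int_0^\infty e^{-\lambda h}p_h\dd h$ be the kernel of
$(\lambda+L)^{-1}$. The following estimates are proved in the Appendix.

\begin{lemma}\label{lem:kernel}
Let $|r|\le1$, $0<h\le2$ and $k\ge0$. Then
\begin{align}
 &G_r^{\eps,\eps'}(x,y)\asymp\big(|r|+\eps+\eps'+d(x,y)^{d_w}\big)^{-\kappa},
 \qquad\int_{B(x,h^{1/d_w})}p_h(x,y)\,\mu(\mathrm dy)\gtrsim1,\label{eq:K1}\\
 &\int p_h(x,z)G_r(y,z)^k\mu(\mathrm dz)\lesssim h^{-\theta}(|r|+\eps)^{\theta-k\kappa}
 \qquad\text{if }0\le\theta\le1\wedge k\kappa,\label{eq:K2}\\
 &\iint U_1G_0^k\dd\mu\dd\mu\lesssim\eps^{1-k\kappa}\log(2/\eps)
 \qquad\text{if }k\kappa\ge1 .\label{eq:K3}
\end{align}
\end{lemma}

\subsection{Divergence of the remainder}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By stationarity we may work on $[0,T]$ with $T\le1$, and we may assume
$K\ge1$. We drop the subscript $\eps$. Let $v$ be any continuous solution of
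\eqref{eq:v} with $|v|\le K$. All random bounds below depend only on the
noise and on $K$, not on $v$. We derive a contradiction with probability
tending to one. For $\tau\le T/4$, write $\cR^\tau W(t)=\cR_{t-\tau,t}W$,
regarded as a function on $S=[T/2,T]\times M$.

\medskip\noindent\textbf{Case 1: $n\kappa>2$.} Take $\tau=\eps$. The mild form
of \eqref{eq:v} on $[t-\eps,t]$ gives
\[
 \norm{\cR^\eps Y^{:n:}}_{L^1(S)}\lesssim_K
 1+\eps\sum_{k\le m}\norm{Y^{:k:}}_{L^1([0,T]\times M)} .
\]
The right-hand side has expectation $O(1+\eps^{1-ma})$. On the other hand,
\eqref{eq:var} and \eqref{eq:K1} give
$\E|\cR^\eps Y^{:n:}|^2\gtrsim\eps^{2-2na}$ at every point of $S$. Since
$\eps^{1-na}\gg1+\eps^{1-ma}$, this contradicts \eqref{eq:CW2}.

\medskip\noindent\textbf{Case 2: $n\kappa\le2$.} Now $a\le1/3$ and
$1/2\le ma<na\le1$. The constant $c=c_\eps$ of \eqref{eq:c} diverges. It is of
order $\log(1/\eps)$ if $m\kappa=1$, and of order $\eps^{1-m\kappa}$
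otherwise. Write $X\preceq B$ if $\P(X>c^\delta B)\to0$ for every $\delta>0$.
Set
\[
 \lambda=c^{1+a},\qquad\tau=1/\lambda,\qquad\Lambda=c\lambda^{a-1}=c^{a^2}.
\]
We will show that $\norm{\cR^\tau\Pi}_{L^1(S)}\preceq1$, whereas this norm is
at least of order $\Lambda$.

Until the end of this proof, $\ip{\cdot,\cdot}$, $\norm\cdot_2$ and $\omega_h$
include integration over $t\in[0,T]$. We also use the dual pair of norms
\[
 \norm f_+^2=\int_0^T\cE(f_t)\dd t+\lambda\norm f_2^2,\qquad
 \norm W_-^2=\ip{W,(\lambda+L)^{-1}W}.
\]
The function $u=v+Z$ solves
\begin{equation}\label{eq:N}
 (\partial_t+L)u=n\Pi-\cN,\qquad
 \cN=v+nY^{:m:}u+\sum_{k=0}^{n-2}\binom nkY^{:k:}v^{n-k}.
\end{equation}

\smallskip\noindent\emph{Step 1: stochastic bounds.} Let $\delta_0=0$ if
$n\kappa<2$. If $n\kappa=2$, let $\delta_0>0$ be arbitrarily small. In the
latter case $c$ is a negative power of $\eps$, so $\eps^{-\delta_0}$ is an
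arbitrarily small power of $c$. By \eqref{eq:var} and \eqref{eq:K2} with
$\theta=1$,
\[
 \E|\cR_{s,s+h}Y^{:n:}(x)|^2\lesssim
 \int_0^h\frac1r\int_0^r(w+\eps)^{1-n\kappa}\dd w\dd r
 \lesssim\eps^{-2\delta_0}h^{2(1-na+\delta_0)} .
\]
Thus $\zeta_\eps\lesssim\eps^{-\delta_0}$, and Lemma~\ref{lem:kolm} gives
$K_1:=K+\sup|Z|\preceq1$. Since $0<1-na+\delta_0<1/2$, we also get from
\eqref{eq:tele} and \eqref{eq:omega} that
\begin{equation}\label{eq:omZ}
 \big(\E\,\omega_h(Z)^2\big)^{1/2}\lesssim\eps^{-\delta_0}h^{1-na},\qquad h\le1 .
\end{equation}

For $k\le n-2$ we have $G_0^k\lesssim G_0^{n-2}$, by \eqref{eq:K1}. Apply
\eqref{eq:K2} with $\theta=1-\kappa$, which is allowed because
$m\kappa\ge1$. This gives
\begin{equation}\label{eq:PY}
 \big(\E\norm{P_hY^{:k:}}_2^2\big)^{1/2}\lesssim\eps^{1/2-ma}h^{a-1/2},
 \qquad k\le n-2,\quad h\le1 .
\end{equation}
By \eqref{eq:Gbasic}, $(\E\norm{Y^{:k:}}_2^2)^{1/2}$ satisfies the same bound
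with $h=h_0$.

Finally, \eqref{eq:K2} with $k=1$ and $\theta=\kappa$ gives
$\iint U_\lambda G_0\lesssim\lambda^{\kappa-1}$. Together with
$U_\lambda\le U_1$, \eqref{eq:K3} and Lemma~\ref{lem:Pi}, this yields
\begin{equation}\label{eq:dual}
 \norm{Y^{:m:}}_-\preceq c^{1/2},\qquad
 \norm\Pi_-\preceq c^{1/2}+c\lambda^{a-1/2}\lesssim\lambda^{1/2}\Lambda .
\end{equation}

\smallskip\noindent\emph{Step 2: the term $\cN$.} We claim that there is
$\Xi\preceq1$ such that, for all $\psi$ with $|\psi|\le K_1$,
\begin{equation}\label{eq:Nbound}
 |\ip{\cN,\psi}|\le\Xi\Big(c+c^{1/2}\big(\norm u_++\norm\psi_+\big)\Big).
\end{equation}
The term $v$ is bounded. For the second term in $\cN$, use \eqref{eq:dual} and
$\norm{u\psi}_+\lesssim K_1(\norm u_++\norm\psi_+)$. For the remaining terms,
\eqref{eq:omega} gives
\[
 \omega_h(v^{n-k}\psi)\le nK_1^n
 \Big(\omega_h(Z)+h^{1/2}\big(\norm u_++\norm\psi_+\big)\Big).
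\]
Insert this into \eqref{eq:pair} with $W=Y^{:k:}$. By \eqref{eq:omZ},
\eqref{eq:PY} and Cauchy--Schwarz, the two resulting sums have expectations
of order at most
\[
 \eps^{-\delta_0}\eps^{1/2-ma}\sum_{h\in D_\eps}h^{1/2-ma}\lesssim\eps^{-\delta_0}c
 \qquad\text{and}\qquad
 \eps^{1/2-ma}\sum_{h\in D_\eps}h^a\lesssim c^{1/2}.
\]
The last term in \eqref{eq:pair} is $\preceq c^{1/2}$. This proves
\eqref{eq:Nbound}.

\smallskip\noindent\emph{Step 3: upper bound.} The forcing in \eqref{eq:N} is
continuous, so $\norm u_+<\infty$ and the energy identity holds. Since
$|u|\le K_1$, it gives
\[
 \norm u_+^2\lesssim K_1^2\lambda+\norm\Pi_-\norm u_++|\ip{\cN,u}| .
\]
By \eqref{eq:dual}, \eqref{eq:Nbound} and $c\le\lambda$, we conclude that
$\norm u_+\preceq\lambda^{1/2}\Lambda$.

Let $|\chi|\le1$ be supported in $S$, and put
$\psi_r=\tau^{-1}\int_0^\tau P_s\chi_{r+s}\dd s$. Then
$\ip{\cR^\tau\cN,\chi}=\tau\ip{\cN,\psi}$ and $|\psi|\le1$. The bound
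$\cE(P_sf)\le s^{-1}\int f^2\dd\mu$ gives $\norm\psi_+\lesssim\lambda^{1/2}$.
Taking the supremum over $\chi$ in \eqref{eq:Nbound}, we find
\[
 \norm{\cR^\tau\cN}_{L^1(S)}\preceq\lambda^{-1}\big(c+c^{1/2}\lambda^{1/2}\Lambda\big)
 \lesssim c^{a^2-a/2}\le1 .
\]
By \eqref{eq:N}, $n\cR^\tau\Pi(t)=u_t-P_\tau u_{t-\tau}+\cR^\tau\cN(t)$. Hence
$\norm{\cR^\tau\Pi}_{L^1(S)}\preceq1$.

\smallskip\noindent\emph{Step 4: lower bound.} We have $m\kappa-1\le1-2a$ and
$(1+a)(1-2a)<1-a$. So $\tau\ge\eps^{1-a}$ for small $\eps$, and therefore
$\int_0^\tau(r+\eps)^{-m\kappa}\dd r\gtrsim c$. For $(t,x)\in S$, the
projection of $\cR^\tau\Pi(t,x)$ on the first chaos is
\[
 n!\int_{t-\tau}^t\!\int_0^r\!\iint p_{t-r}(x,y)\,p_{r-s}(y,z)\,G_{r-s}(y,z)^m\,
 Y_\eps(s,z)\,\mu(\mathrm dz)\mu(\mathrm dy)\dd s\dd r .
\]
This is the integral of $Y_\eps$ against a positive measure. Restrict to
$r-s\le\tau$, $d(x,y)^{d_w}<t-r$ and $d(y,z)^{d_w}<r-s$. By \eqref{eq:K1}, the
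measure gives mass $\gtrsim c\tau$ to $[t-2\tau,t]\times B(x,2\tau^{1/d_w})$.
The covariance of $Y_\eps$ is $\gtrsim\tau^{-\kappa}$ between points of this
set, and it is nonnegative everywhere. Thus
\[
 \E|\cR^\tau\Pi(t,x)|^2\gtrsim c^2\tau^{2-\kappa}=\Lambda^2 .
\]
By \eqref{eq:CW2}, $\norm{\cR^\tau\Pi}_{L^1(S)}\ge\Lambda^{1/2}=c^{a^2/2}$ with
probability tending to one. This contradicts Step 3.
\end{proof}

\subsection{Singularity of the invariant measure}

\begin{proof}[Proof of Theorem~\ref{thm:ac} when $n\kappa\ge1$]
Choose $b$ with $nb\le na+a/2$. Set
\[
 V_\eps(f)=\int H_{n+1}(P_\eps f,C_\eps)\dd\mu,\qquad
 \bar c=\int_0^1(r+\eps)^{-n\kappa}\dd r ,
\]
so that $\bar c\to\infty$. Fix $\phi_0$ and evaluate all fields at time $1$.
Since $\phi=Y+v$ and $v=u-Z$,
\begin{equation}\label{eq:V}
\begin{aligned}
 V_\eps(\phi)={}&V_\eps(Y)+(n+1)\ip{Y_\eps^{:n:},P_\eps u}
 +\sum_{k=0}^m\binom{n+1}k\ip{Y_\eps^{:k:},(P_\eps v)^{n+1-k}}\\
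 &-(n+1)\ip{Y_\eps^{:n:},P_\eps Z}.
\end{aligned}
\end{equation}
We show that the last term dominates.

Since $G_0\lesssim U_1$, estimate \eqref{eq:K3} gives
\[
 \E V_\eps(Y)^2+\E\ip{Y_\eps^{:n:},(1+L)^{-1}Y_\eps^{:n:}}\lesssim\bar c^{\,1+\delta}
 \qquad\text{for every }\delta>0 .
\]
We have $1-nb<1/2<1-mb$. Apply \eqref{eq:tele} and \eqref{eq:omega} on
$[1/2,1]$, using \eqref{eq:ureg} and Lemma~\ref{lem:coeff}. This shows that
almost surely $\cE(u)<\infty$ and $\sup_{h\le1}h^{nb-1}\omega_h(v)<\infty$.
In particular, the first two terms in \eqref{eq:V} are
$O(\bar c^{\,2/3})$ in probability.

For $k\le m$, estimate \eqref{eq:K2} with $\theta=k\kappa$ gives
$\E\norm{P_hY_\eps^{:k:}}_2^2\lesssim h^{-2ma}$. Also
$\E\norm{Y_\eps^{:k:}}_2^2\lesssim\eps^{-2ma}$. By \eqref{eq:pair}, the sum in
\eqref{eq:V} is, in probability, of order at most
\[
 \sum_{h\in D_\eps}h^{1-nb-ma}\le\sum_{h\in D_\eps}h^{1-n\kappa+a/2}
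 \lesssim\bar c^{\,\theta_0}
\]
for some $\theta_0\in(2/3,1)$ that depends only on $n$ and $\kappa$.

The variable $\ip{Y_\eps^{:n:},P_\eps Z}$ has order $2n$. By \eqref{eq:K1},
its mean is
\[
 \lim_{\eps'\to0}n!\int_0^1\!\iint p_{r+\eps}(y,z)\,G_r^{\eps,\eps'}(y,z)^n
 \mu(\mathrm dy)\mu(\mathrm dz)\dd r\gtrsim\bar c .
\]
Fix $\theta_1\in(\theta_0,1)$. By \eqref{eq:CW} and \eqref{eq:V},
$\bar c^{\,-\theta_1}|V_\eps(\phi)|\to\infty$ in probability. In contrast,
$\bar c^{\,-\theta_1}V_\eps\to0$ in $L^2(\nu)$, and hence $\nu$-almost surely
along some sequence $\eps_i\to0$. Let $B$ be the set on which this sequence
converges to $0$. Then $\nu(B)=1$, while $\bP_1(\phi_0,B)=0$ for every
$\phi_0$. Therefore $\pi(B)=0$.
\end{proof}

\section{Appendix}

\subsection{Proofs of Lemmas \ref{lem:Y} and \ref{lem:kolm}}

\begin{proof}[Proof of Lemma~\ref{lem:Y}]
For $h\le1$ and small $\delta>0$, formula \eqref{eq:G} gives
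\[
 \E|Y_h(t,x)-Y_h(s,x)|^2\lesssim\min\big(h^{-\kappa},|t-s|h^{-1-\kappa}\big)
 \le|t-s|^{2\delta}h^{-2a-2\delta}.
\]
Take $p>1/\delta$. Kolmogorov's criterion in $L^p_M$ and the
$L^p\to L^\infty$ bound for $P_h$ give
\[
 \E\sup_{t\le T}\norm{Y_{2h}(t)}_\infty^p\lesssim h^{-p(a+\delta)-1-\kappa}.
\]
Fix $\gamma'\in(a,\gamma)$, take $\delta$ small and $p$ large, and sum over
dyadic $h$. This shows that
$\Xi=\sup_{t\le T,\,h\le1}h^{\gamma'}\norm{Y_h(t)}_\infty$ is finite almost
surely. For every $r\in(0,1]$,
\[
 \norm{Y_\eps(t)-Y_{\eps'}(t)}_{-\gamma}\le
 2\Xi r^{\gamma-\gamma'}+\norm{(P_\eps-P_{\eps'})Y_r(t)}_\infty .
\]
The last term tends to $0$ uniformly in $t\le T$, because $\{Y_r(t):t\le T\}$
is compact in $\cC_M$. So $Y_\eps$ is Cauchy.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kolm}]
Fix $s<t$. Consider the maximal dyadic intervals $I\subset[s,t]$ whose
distance to $t$ is at least $|I|$. They cover $(s,t)$ and have disjoint
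interiors. Each lies within distance $4|I|$ of $s$ or of $t$, so there is a
bounded number of each length. By \eqref{eq:add},
\[
 \norm{\cR_{s,t}W}_\infty\le\sum_I\norm{P_{|I|}\cR_IW}_\infty
 \lesssim(t-s)^{1-\beta}\sup_I|I|^{\beta-1-(1+\kappa)/p}\norm{\cR_IW}_p .
\]
Bound the $p$-th power of the supremum by the sum over all dyadic intervals,
and apply Nelson's estimate. Under the additional hypothesis, the series is
at most a multiple of
$\Lambda^p\sum_k2^{k(2+\kappa-p(\beta-\beta'))}$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:kernel}}

\begin{proof}
The bounds at time $1$ and the semigroup property give $p_t\asymp1$ for
$t\ge1$. Put $\varrho=|r|+\eps+\eps'+d(x,y)^{d_w}$, which is bounded. By
\eqref{eq:G}, $G_r^{\eps,\eps'}(x,y)$ is comparable to the integral of
$e^{-s}p_s(x,y)$ over $s\ge|r|+\eps+\eps'$. The upper heat kernel bound gives
$p_s(x,y)\lesssim(s+d(x,y)^{d_w})^{-1-\kappa}$ for $s\le1$, so this integral
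is $\lesssim\varrho^{-\kappa}$. The lower bound on $[\varrho,2\varrho]$ gives
the reverse inequality. The second part of \eqref{eq:K1} follows from the
lower bound and the volume estimate.

By \eqref{eq:K1},
$G_r(y,z)^k\lesssim(|r|+\eps)^{\theta-k\kappa}d(y,z)^{-\theta d_w}$. Since
$\theta d_w\le d_w<d_h$, the volume estimate gives
\[
 \int p_h(x,z)\,d(y,z)^{-\theta d_w}\mu(\mathrm dz)\lesssim
 h^{-\theta}+h^{-d_h/d_w}\int_{B(y,h^{1/d_w})}d(y,z)^{-\theta d_w}\mu(\mathrm dz)
 \lesssim h^{-\theta}.
\]
This proves \eqref{eq:K2}. For \eqref{eq:K3}, integrate \eqref{eq:K2} in $h$,
with $\theta=0$ for $h\le\eps$ and $\theta=1$ for $\eps<h\le1$. For $h\ge1$,
use $p_h\asymp p_1$.
\end{proof}

\end{document}
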